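\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\T}{T_{\mathbf{n},\mathbf{w}}}
\newcommand{\tT}{\widetilde{T}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\add}{add}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
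\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Cluster Modular Groups of Infinite Mutation Type]{Cluster Modular Groups of $T_{\mathbf{n},\mathbf{w}}$ Cluster Algebras of Infinite Mutation Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the cluster modular group of every $\T$ quiver of infinite mutation type, proving a conjecture of Greenberg and Kaufman for tails of all lengths and weights. The proof realizes seeds as Galois-stable tilting sheaves on a weighted projective line. With the same model we prove that affine generalized associahedra are spheres and that a doubly extended cluster complex of rank $n\geq 4$ is homotopy equivalent to $S^{n-3}$. We also show that the associahedron of type $E_6^{(1,1)}$ is not the conjectured product of spheres.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
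\tableofcontents

\section{Introduction}

The cluster modular group records the ways in which a quiver reappears among its own mutations. When the mutation class is finite, generators can be found by a finite search. When it is infinite, one can often still write down symmetries, but it is hard to know that the list is complete. This paper gives the complete list for a family of quivers which runs from affine type, through doubly extended type, into infinite mutation type.

The family was introduced by Greenberg and Kaufman \cite{GK}. The weighted quiver $\T$ consists of a double arrow together with $m$ tails, the $i$th of which has $n_i-1$ nodes of weight $w_i$. Its type is governed by
\[
\chi=2-\sum_{i=1}^m w_i\Big(1-\frac1{n_i}\Big).
\]
It is affine for $\chi>0$, doubly extended for $\chi=0$, and of infinite mutation type for $\chi<0$. Its cluster modular group contains an element $\gamma$ which mutates the double arrow, a twist $\tau_i$ for each tail with $w_i\leq3$, and the group $H=\Aut(\T)$ of permutations of isomorphic tails. Write $\Gamma_\tau$ for the group generated by $\gamma$ and the twists. Greenberg and Kaufman proved that the cluster modular group is $\Gamma_\tau\rtimes H$ for $\chi>0$, and that one more generator is needed for $\chi=0$. They conjectured that it is again $\Gamma_\tau\rtimes H$ for $\chi<0$ \cite[Conjecture 1.3]{GK}.

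Our main result is this conjecture.

\begin{theorem}\label{thm:main}
Let $n_i\geq2$ and $w_i\geq1$ be any integers with $\chi\neq0$. The cluster modular group of $\T$ is $\Gamma_\tau\rtimes H$. The group $\Gamma_\tau$ is the abelian group with generators $\gamma$ and $\tau_i$ (for $w_i\leq3$) and defining relations $\tau_i^{n_i}=\gamma^{w_i}$.
\end{theorem}

The proof takes place on a weighted projective line with $w_i$ points of weight $n_i$ for each $i$. When all $w_i=1$, we use that every element of the group commutes with tensoring by the canonical bundle. For $\chi\neq0$ this separates torsion sheaves from vector bundles, and the rest is then forced. For general weights we show that $\T$ is a folding of this case. A tail of weight at least $4$ does have a twist in the unfolded algebra, and we exclude it from the folded one by an inequality which is preserved by every mutation.

The same model places the cluster complex inside a Grothendieck group. This lets us prove the first two parts of the topological conjecture \cite[Conjecture 1.5]{GK}, apart from a necessary exception in rank $3$, and disprove the third.

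\begin{theorem}\label{thm:topology}
\leavevmode
\begin{enumerate}
\item The generalized associahedron of an affine cluster algebra of rank $n$ is homeomorphic to $S^{n-1}$.
\item The cluster complex of a doubly extended cluster algebra of rank $n\geq4$ is homotopy equivalent to $S^{n-3}$.
\item The doubly extended associahedron of type $E_6^{(1,1)}$ is not simply connected. In particular it is not homotopy equivalent to $S^5\times S^2$.
\end{enumerate}
\end{theorem}

Part (2) cannot hold in rank $3$, since cluster complexes of that rank are connected. We do not determine the doubly extended associahedra of the other types.

The closest earlier work on Theorem \ref{thm:main} concerns the case where all $w_i=1$. Barot, Kussin and Lenzing \cite{BKL} showed that the cluster category of a weighted projective line has a cluster structure, and computed its autoequivalences. Fu and Geng proved that its tilting graph is connected \cite{FG1}, and that for at most three weights its cluster-tilted algebras are determined by their quivers \cite{FG2}. With four or more tails, autoequivalences need not realize all of $H$, so we do not try to lift cluster transformations to functors. Our use of the Auslander--Reiten translation follows the treatment of acyclic quivers by Assem, Schiffler and Shramchenko \cite{ASS}, and the centrality of the reddening element is known in general \cite{GS}. Folding by a group action goes back to Dupont \cite{Dup} and, for categories, to Demonet \cite{Dem}. In Theorem \ref{thm:topology}, part (1) was known in type $A$ by work of Penner \cite{Pen}, and part (2) in type $D_4^{(1,1)}$ by \cite[Theorem 10.1]{FST}. The affine cluster fan itself was described by Reading and Speyer \cite{RS}.

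\subsection{Structure of the paper}
Section \ref{sec:prelim} collects the facts we need about quivers and sheaves. Section \ref{sec:folding} identifies the seeds of $\T$ with certain tilting sheaves, and Section \ref{sec:group} proves Theorem \ref{thm:main}. The affine and doubly extended parts of Theorem \ref{thm:topology} are proved in Sections \ref{sec:affine} and \ref{sec:double}.

\section{Preliminaries on Quivers and Weighted Projective Lines}\label{sec:prelim}

\subsection{Quivers and the cluster modular group}

We keep the conventions of \cite{GK}. If a weighted quiver $Q$ has $e_{jk}$ arrows from $j$ to $k$, counted with sign, its exchange matrix is $\epsilon_{jk}=e_{jk}w_k/\gcd(w_j,w_k)$. The exponents of the exchange relation at $k$ are read from row $k$.

An element of the \emph{cluster modular group} $\Gamma_Q$ is represented by a mutation path $P$ and an isomorphism of weighted quivers $\sigma\colon Q\to P(Q)$. It sends the initial cluster variable at node $k$ to the variable at node $\sigma(k)$ of the seed reached by $P$. Two pairs represent the same element when they agree on the initial variables. Each element extends to a permutation of all cluster variables which commutes with mutation. The \emph{cluster complex} $\M_Q$ has the cluster variables as vertices and the clusters as maximal simplices.

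Whether two paths lead to the same cluster variable does not depend on the coefficients \cite{CL}, so we may use principal coefficients. Then c-vectors are sign coherent, and g-vectors are primitive and determine cluster variables \cite{GHKK}.

\begin{definition}
The quiver $\T$ has nodes $N_1,N_\infty$ of weight $1$, and nodes $i_2,\dots,i_{n_i}$ of weight $w_i$ for $1\leq i\leq m$. Its arrows are a double arrow $N_\infty\Rightarrow N_1$ and, for each $i$,
\[
N_1\to i_2\to N_\infty,\qquad i_2\leftarrow i_3\to i_4\leftarrow i_5\to\cdots .
\]
We write $n=2+\sum_i(n_i-1)$ for its rank, $\Gamma$ for its cluster modular group and $\M$ for its cluster complex.
\end{definition}

\begin{definition}[{\cite[\S4.2]{GK}}]\label{def:twists}
Let $\gamma=(N_\infty,(N_1\,N_\infty))$. Let $A_i$ be the path which mutates at the nodes $i_j$ with $j\geq3$ odd, and then at those with $j\geq4$ even. For $w_i\leq 3$ the \emph{twist} $\tau_i$ is
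\[
\begin{array}{ll}
(A_i\,i_2\,N_\infty N_1,\ (i_2\,N_1\,N_\infty)) & \text{if }w_i=1,\\
(A_i\,i_2\,N_\infty N_1\,i_2\,N_1,\ \mathrm{id}) & \text{if }w_i=2,\\
(A_i\,i_2\,N_\infty N_1\,i_2\,N_\infty\,i_2\,N_1,\ \mathrm{id}) & \text{if }w_i=3.
\end{array}
\]
\end{definition}

\begin{remark}\label{rem:rescale}
Call two exchange matrices \emph{rescalings} of each other if they are conjugate by a positive diagonal matrix. The recursion for g-vectors shows that their g-matrices along any path are conjugate by a fixed positive diagonal matrix. They therefore have the same cluster complex, with the same mutations. A Langlands dual is a rescaling. The quiver $T^{BC}_{\mathbf n}$ of \cite[\S4.1]{GK} is, up to reorienting its tails, the rescaling of $T_{\mathbf n,(2,\dots,2)}$ in which $N_\infty$ has weight $4$. Its element $\gamma$ is our $\gamma^2$. By the tables in \cite[\S5, \S6]{GK}, every affine type, and every doubly extended type of rank at least $4$, contains a rescaling of some $\T$.
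\end{remark}

\subsection{Weighted projective lines}

Let $\Pi_i=\{(i,1),\dots,(i,w_i)\}$ and $\Pi=\bigcup_i\Pi_i$. Put $n_p=n_i$ for $p\in\Pi_i$, and let $\ell$ be the least common multiple of the $n_i$. Choose complex numbers $\lambda_p$ which are algebraically independent over $\Q$. Let $\XX$ be the weighted projective line with weight $n_p$ at $\lambda_p$. Its coordinate ring
\[
\C[U,V,X_p:p\in\Pi]\big/\big(X_p^{n_p}-U+\lambda_pV:p\in\Pi\big)
\]
is graded by the abelian group $\LL=\langle c,x_p\mid n_px_p=c\rangle$. Each $u\in\LL$ has a unique normal form
\[
u=\floor{u}\,c+\sum_pu_px_p,\qquad \floor{u}\in\Z,\quad 0\leq u_p<n_p .
\]
We normalize the degree by $\deg c=1$. The element $\omega=-2c+\sum_p(c-x_p)$ has degree $-\chi$, and $\ell\omega=-\ell\chi c$.

An indecomposable sheaf $E$ is \emph{exceptional} if it is rigid, that is, $\Ext^1(E,E)=0$. Two sheaves are \emph{compatible} if $\Ext^1$ between them vanishes in both directions. The following facts are in \cite{GL}.

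\begin{itemize}
\item The category $\coh\XX$ is hereditary, and $\Ext^1(E,F)$ is dual to $\Hom(F,E(\omega))$. An indecomposable sheaf is a vector bundle or a torsion sheaf. If $E$ is a bundle and $F$ is torsion, then $\Hom(F,E)=0=\Ext^1(E,F)$.
\item The line bundles are the $\OO(u)$ with $u\in\LL$. They generate the Grothendieck group $K_0$, which is free of rank $2+\sum_p(n_p-1)$, and
\begin{equation}\label{eq:lines}
\dim\Ext^k(\OO(u),\OO(u'))=\dim H^k\big(\mathbb P^1,\OO(\floor{u'-u})\big).
\end{equation}
\item The indecomposable sheaves supported at $\lambda_p$ are the uniserial sheaves
\[
S_p[a,b]=\OO(bx_p)/\OO(ax_p),\qquad a<b,
\]
where $(a,b)$ is taken up to translation by $n_p$. Their composition factors are the $S_p[j-1,j]$ with $a<j\leq b$, and $S_p[a,b](u)=S_p[a+u_p,b+u_p]$. The exceptional torsion sheaves are the $S_p[a,b]$ with $b-a<n_p$. Torsion sheaves with disjoint supports are orthogonal.
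\item If $\chi=0$, then $\Hom(E,F)=0$ for indecomposable sheaves whose slopes $\deg/\rk$ satisfy $\mu(E)>\mu(F)$.
\end{itemize}

By uniseriality, $\Hom(S_p[a,b],S_p[a',b'])\neq0$ exactly when $a\leq a'<b\leq b'$ for some translate of $(a',b')$. It follows from Serre duality that nested intervals of length less than $n_p$ give compatible sheaves, and that $\Ext^1(S_p[a,b],S_p[a',a])\neq0$.

Let $\langle E,F\rangle=\dim\Hom(E,F)-\dim\Ext^1(E,F)$ be the Euler form. For $\xi\in K_0\otimes\R$ and $j\in\Z/n_p$ put
\[
f_{p,j}(\xi)=-\langle S_p[j-1,j],\xi\rangle,\qquad y_{p,j}(\xi)=f_{p,j}(\xi)-\frac{\rk\xi}{n_p}.
\]
By \eqref{eq:lines}, $f_{p,j}(\OO(u))$ is $1$ for $j\equiv u_p+1$ and $0$ otherwise. Hence $\sum_jf_{p,j}=\rk$, and $y(\xi)$ lies in the Euclidean space $W=\{y:\sum_jy_{p,j}=0\text{ for all }p\}$. For a bundle $E$ we have $f_{p,j}(E)\geq0$, and
\begin{equation}\label{eq:compat}
S_p[a,b]\text{ is compatible with }E\iff f_{p,j}(E)=0\text{ for all }a<j\leq b .
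\end{equation}

\begin{lemma}\label{lem:euler}
The map $(\rk,\deg,y)\colon K_0\otimes\R\to\R^2\times W$ is an isomorphism. There is a bilinear form $\beta$ on $W$ with $\beta(y,y)=\frac12|y|^2$ such that
\begin{equation}\label{eq:euler}
\langle\xi,\xi'\rangle=\frac\chi2\rk\xi\rk\xi'+\rk\xi\deg\xi'-\deg\xi\rk\xi'+\beta\big(y(\xi),y(\xi')\big).
\end{equation}
Moreover
\begin{equation}\label{eq:tits}
\langle\xi,\xi\rangle=(\rk\xi)^2-\frac12\sum_p\Big((\rk\xi)^2-\sum_jf_{p,j}(\xi)^2\Big).
\end{equation}
\end{lemma}
\begin{proof}
The images of the line bundles span $\R^2\times W$, and the dimensions agree. With $\{\cdot\}$ denoting the fractional part, we have
\[
\langle\xi,\xi'\rangle=\rk\xi\rk\xi'+\rk\xi\deg\xi'-\deg\xi\rk\xi'-\sum_{p,j,j'}f_{p,j}(\xi)f_{p,j'}(\xi')\Big\{\frac{j'-j}{n_p}\Big\},
\]
since on line bundles this reads $\langle\OO(u),\OO(u')\rangle=1+\floor{u'-u}$. Substituting $f_{p,j}=y_{p,j}+\rk/n_p$ gives \eqref{eq:euler}. The formula for $\beta(y,y)$ and equation \eqref{eq:tits} follow from $\{s\}+\{-s\}=1$ for $s\notin\Z$.
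\end{proof}

We write $\delta=[\OO(c)]-[\OO]=(0,1,0)$. Then $\langle\delta,\xi\rangle=-\rk\xi$, and the shift by $c$ acts by $\xi\mapsto\xi+(\rk\xi)\delta$.

\subsection{Tilting sheaves}

A \emph{tilting sheaf} is a direct sum $M=\bigoplus_kM_k$ of $\operatorname{rank}K_0$ distinct, pairwise compatible exceptional sheaves. Let $\mathcal C$ be the cluster category of $\XX$. It has the same objects as $\coh\XX$, its suspension is the shift by $\omega$, and
\[
\Hom_{\mathcal C}(E,F)=\Hom(E,F)\oplus\Ext^1(E,F(-\omega)).
\]
Let $Q_M$ be the quiver of $\End_{\mathcal C}(M)$, with arrows in the direction of the morphisms. We use the following known results.

\begin{theorem}\label{thm:known}
\leavevmode
\begin{enumerate}
\item \textup{(\cite{HR})} If $E,F$ are indecomposable and $\Ext^1(F,E)=0$, every nonzero map $E\to F$ is injective or surjective. Consequently exceptional sheaves have endomorphism ring $\C$, and the quiver of $\End(M)$ has no oriented cycles for tilting $M$.
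\item \textup{(see \cite[\S2]{FG1})} Any set of pairwise compatible exceptional sheaves extends to a tilting sheaf $M$, and each summand of $M$ can be exchanged for exactly one other sheaf. The algebra $\End(M)$ has global dimension at most $2$ and is derived equivalent to $\coh\XX$. In particular the classes $[M_k]$ are a basis of $K_0$.
\item \textup{(\cite[Theorem 3.1]{BKL}, \cite{ABS})} The tilting sheaves are the basic cluster-tilting objects of $\mathcal C$, and exchanging a summand mutates $Q_M$. The quiver $Q_M$ is obtained from that of $\End(M)$ by adding a reversed arrow for each minimal relation.
\item \textup{(\cite[Theorem 1.2, Corollary 1.3]{FG1})} Any two tilting sheaves are related by exchanges. There is a bijection from exceptional sheaves to the cluster variables of $Q_M$ which takes $M$ to the initial cluster and exchanges to mutations.
\item \textup{(\cite{DK,Pla})} The g-vector of $E$ with respect to $M$ is $[M']-[M'']$ for a triangle $E\to M'\to M''\to E[1]$ in $\mathcal C$ with $M',M''\in\add M$. A rigid object is determined by this vector. It is also determined by its index $[M']-[M'']$, defined by a triangle $M''\to M'\to E\to M''[1]$.
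\end{enumerate}
\end{theorem}

By (5), $M_k(-\omega)$ is the only exceptional sheaf whose g-vector with respect to $M$ is $-e_k$. The next fact is also well known.

\begin{lemma}\label{lem:class}
A rigid sheaf is determined by its class in $K_0$.
\end{lemma}
\begin{proof}
Let $E$ be rigid. Shift a tilting bundle by a large negative multiple of $c$ to get $M$ with $\Ext^1(M,E\oplus E(-\omega))=0$. A right $\add M$-approximation $M'\to E$ is then surjective, and it is also an approximation in $\mathcal C$. Its kernel therefore lies in $\add M$, and the index of $E$ is $[E]$. One choice of $M$ works for any two given sheaves, so Theorem \ref{thm:known}(5) applies.
\end{proof}

\section{Folding Tilting Sheaves}\label{sec:folding}

Let $\tT$ be the quiver obtained from $\T$ by replacing tail $i$ with $w_i$ tails of weight $1$, indexed by $\Pi_i$. It has the same value of $\chi$. Its automorphism group $\tH$ consists of the permutations of $\Pi$ which preserve $n_p$. We will recover $\T$ by folding along
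\[
G=\prod_i\mathrm{Sym}(\Pi_i)\subseteq\tH .
\]

Given $h\in\tH$, extend $\lambda_p\mapsto\lambda_{h(p)}$ to a field automorphism of $\C$. Together with $X_p\mapsto X_{h(p)}$, this defines an exact semilinear autoequivalence of $\coh\XX$ which sends $\OO(u)$ to $\OO(hu)$. By Lemma \ref{lem:class}, its effect on exceptional sheaves depends only on $h$. Thus $\LL\rtimes\tH$ acts on the exceptional sheaves, and it respects tilting sheaves, their quivers and their mutations.

\begin{definition}
The \emph{initial sheaf} $M^0$ has the following summands at the nodes of $\tT$:
\[
N_\infty\colon\ \OO,\qquad N_1\colon\ \OO(c),\qquad p_j\colon\ S_p\big[\floor{j/2},\ n_p-\floor{(j-1)/2}\big].
\]
So tail $p$ carries $S_p[1,n_p],\ S_p[1,n_p-1],\ S_p[2,n_p-1],\ S_p[2,n_p-2],\dots$
\end{definition}

\begin{lemma}
The sheaf $M^0$ is tilting and $\tH$-stable, and $Q_{M^0}=\tT$.
\end{lemma}
\begin{proof}
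The intervals on each tail are nested in $[1,n_p]$, so the summands are compatible by \eqref{eq:lines} and \eqref{eq:compat}. There are $\operatorname{rank}K_0$ of them, and $\tH$ permutes them. Between distinct summands there is a two-dimensional space of maps $\OO\to\OO(c)$. There are one-dimensional spaces from $\OO$ and from $\OO(c)$ to each node $p_2$, and from each odd $p_j$ to its neighbors on the tail. There are no other maps. The maps $\OO\to S_p[1,n_p]$ factor through $\OO(c)$, so there is exactly one minimal relation from $N_\infty$ to each $p_2$, and no other. Now apply Theorem \ref{thm:known}(3).
\end{proof}

A \emph{block} of a $G$-stable tilting sheaf is the sum of one $G$-orbit of its summands. A symmetry of a quiver does not by itself guarantee that folding commutes with mutation. The next lemma supplies what is needed.

\begin{lemma}\label{lem:admissible}
Let $M$ be a $G$-stable tilting sheaf. There are no nonzero maps between distinct summands of a block, and no arrows of $Q_M$ inside a block. All arrows of $Q_M$ between two given blocks point the same way.
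\end{lemma}
\begin{proof}
Let $\Lambda=\End(M)$, with simple modules $L_k$. Write $j\prec k$ if there is a chain of nonzero noninvertible maps between summands leading from $M_j$ to $M_k$. This is a $G$-invariant strict partial order. For $t\geq1$ we have $\Ext^t_\Lambda(L_k,L_j)=0$ unless $j\prec k$. The number of arrows $j\to k$ in $Q_M$ is
\[
\dim\Ext^1_\Lambda(L_k,L_j)+\dim\Ext^2_\Lambda(L_j,L_k).
\]
Since $G$ is finite, $k\prec hk$ is impossible for $h\in G$. This proves the first assertion. It also shows that two orbits $J\neq K$ can be named so that no element of $K$ precedes an element of $J$.

Under the derived equivalence, $L_k$ becomes a shifted indecomposable sheaf $E_k[d_k]$. The group $G$ permutes these objects as it permutes the $M_k$, so $d_k$ is constant on orbits and $hE_k=E_{hk}$. By the previous paragraph,
\begin{equation}\label{eq:vanish}
\Ext^1(E_a,E_b)=0\quad\text{if $a,b$ lie in the same orbit, or if $a\in J$ and $b\in K$.}
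\end{equation}

Suppose that arrows run both ways between $J$ and $K$. Using the action of $G$, we find $k\in K$ and $j,j'\in J$ with $\Ext^1_\Lambda(L_k,L_j)\neq0$ and $\Ext^2_\Lambda(L_k,L_{j'})\neq0$. As $d_j=d_{j'}$ and $\coh\XX$ is hereditary, this means that
\[
\Hom(E_k,E_j)\neq0,\qquad \Ext^1(E_k,E_{j'})\neq0 .
\]
By \eqref{eq:vanish} and Theorem \ref{thm:known}(1), a nonzero map $E_k\to E_j$ is injective or surjective. If it is injective, then $\Ext^1(E_j,E_{j'})$ surjects onto $\Ext^1(E_k,E_{j'})$. If it is surjective, choose $h\in G$ with $hj=j'$. Then $E_{hk}$ surjects onto $E_{j'}$, so $\Ext^1(E_k,E_{hk})$ surjects onto $\Ext^1(E_k,E_{j'})$. Both cases contradict \eqref{eq:vanish}.
\end{proof}

The mutations at the summands of one block therefore commute, and their composite produces another $G$-stable tilting sheaf. We call this a \emph{group mutation}. A tilting sheaf is \emph{reachable} if it is obtained from $M^0$ by group mutations.

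\begin{theorem}\label{thm:folding}
There is a bijection between the blocks of reachable tilting sheaves and the cluster variables of $\T$. It takes $M^0$ to the initial cluster and group mutations to mutations. If $\tilde\epsilon$ is the matrix of $Q_M$, the corresponding seed has exchange matrix
\[
\epsilon_{JK}=\sum_{k\in K}\tilde\epsilon_{jk}\qquad(j\in J).
\]
\end{theorem}
\begin{proof}
For $M^0$ the formula gives the exchange matrix of $\T$. Add principal coefficients, and let $G$ permute the frozen nodes too. At every reachable sheaf, the entries $\tilde\epsilon_{jk}$ with $j\in J$ and $k\in K$ have a common sign. This is Lemma \ref{lem:admissible} when $K$ is mutable. When $K$ is frozen it follows from sign coherence and $G$-invariance. Hence taking positive parts commutes with summing over $K$, and a group mutation of $\tilde\epsilon$ induces the mutation of $\epsilon$.

For the same reason, identifying the initial variables and coefficients within each orbit sends exchange relations to exchange relations. So the variable of a summand $E$ specializes to the variable of $\T$ at the corresponding node. The g-vector of the specialization is obtained by summing the coordinates of the g-vector of $E$ over each orbit. Thus a block determines its cluster variable. Conversely, these sums determine the g-vector of the rigid sheaf $\bigoplus_{h\in G}hE$. By Theorem \ref{thm:known}(5) they determine the block of $E$.
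\end{proof}

From now on we identify cluster variables with blocks. The blocks of a $G$-stable tilting sheaf are a basis of
\[
V=(K_0\otimes\R)^G=\R^2\times W^G,\qquad\dim V=n .
\]

\begin{lemma}\label{lem:twobundles}
At least two blocks of a $G$-stable tilting sheaf are vector bundles.
\end{lemma}
\begin{proof}
Some block $E$ is a bundle, since the blocks span $V$. If it were the only one, the torsion blocks $F$ would span the rank zero subspace of $V$, which contains $\delta$. But $\langle F,E\rangle=0$ for each such $F$, whereas $\langle\delta,E\rangle\neq0$.
\end{proof}

\section{The Cluster Modular Group of a \texorpdfstring{$\T$}{Tnw} Cluster Algebra}\label{sec:group}

Put $t_i=\sum_{p\in\Pi_i}x_p$. By the normal form, $\LL^G$ is generated by $c$ and the $t_i$, with defining relations $n_it_i=w_ic$. We first decide which shifts by elements of $\LL^G$ lie in $\Gamma$. This does not require $\chi\neq0$.

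\subsection{Tails of weight at most three}

\begin{lemma}\label{lem:twists}
The element $\gamma$ acts on blocks as the shift by $c$. For $w_i\leq3$, the twist $\tau_i$ acts as the shift by $t_i$.
\end{lemma}
\begin{proof}
Shifts by elements of $\LL^G$ commute with group mutations, so it is enough to follow $M^0$ along each path. By Theorem \ref{thm:known}(2), a mutation is identified as soon as we exhibit a new exceptional sheaf compatible with the remaining summands. Mutation at $N_\infty$ replaces $\OO$ by $\OO(2c)$, which proves the claim for $\gamma$.

Now let $p$ run over $\Pi_i$. The path $A_i$ replaces the sheaf $S_p[a,b]$ at each node $p_j$ with $j\geq3$ by $S_p[a+1,b+1]$, since the intervals stay nested in $[1,n_i]$ at every step. After this, consider the torsion summands other than those at node $i_2$. By \eqref{eq:compat} they are compatible with every $\OO(u)$ for which $u_p\in\{0,1\}$ on $\Pi_i$ and $u_p=0$ off $\Pi_i$. They are also compatible with $S'_p=S_p[2,n_i+1]$.

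Write $t=t_i$. We claim that the rest of the path produces the following sheaves, in order.
\[
\begin{array}{c|ccccccc}
w_i=1& i_2&N_\infty&N_1\\
&\OO(t)&\OO(t+c)&S'_p\\ \hline
w_i=2& i_2&N_\infty&N_1&i_2&N_1\\
&\OO(x_p)&\OO(t)&\OO(t-c)&S'_p&\OO(t+c)\\ \hline
w_i=3& i_2&N_\infty&N_1&i_2&N_\infty&i_2&N_1\\
&\OO(x_p)&E&\OO(t-c)&\OO(t-x_p)&\OO(t)&S'_p&\OO(t+c)
\end{array}
\]
Within a group mutation at $i_2$, the sheaf $\OO(x_p)$ replaces $S_p[1,n_i]$, the sheaf $\OO(t-x_p)$ replaces $\OO(x_p)$, and $S'_p$ replaces $\OO(t-x_p)$. The bundle $E$ is the nonsplit extension
\[
0\to\OO(t-c)\to E\to\OO(c)\to0 .
\]

Every step not involving $E$ is checked with the following two rules, which come from \eqref{eq:lines} and \eqref{eq:compat}. The line bundles $\OO(u)$ and $\OO(u')$ are compatible exactly when $\floor{u-u'}\geq-1$ and $\floor{u'-u}\geq-1$. The line bundle $\OO(u)$ is compatible with $S_p[1,n_i]$ exactly when $u_p=0$, and with $S'_p$ exactly when $u_p=1$.

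For $w_i=3$ we have $\floor{t-2c}=-2$ and $\floor{2c-t}=-1$. So the only nonzero $\Hom$ or $\Ext^1$ between $\OO(c)$ and $\OO(t-c)$ is the one-dimensional space defining $E$. The long exact sequences show that $E$ is exceptional and compatible with both. Both are compatible with $\OO(x_p)$, with $\OO(t-x_p)$ and with the torsion summands present, and hence so is $E$.

In each case the final sheaf, relabeled by the permutation in Definition \ref{def:twists}, is $M^0(t)$.
\end{proof}

A shift is determined by its effect on $\OO$. Lemma \ref{lem:twists} therefore identifies $\Gamma_\tau$ with
\begin{equation}\label{eq:Ltau}
\LL_\tau=\{u\in\LL^G: u_p=0\text{ whenever }p\in\Pi_i\text{ and }w_i\geq4\},
\end{equation}
which has the presentation stated in Theorem \ref{thm:main}. The group $H$ fixes $\OO$ and permutes the $t_i$. Hence $\Gamma_\tau\rtimes H$ is a subgroup of $\Gamma$.

\subsection{Tails of weight at least four}

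\begin{lemma}\label{lem:heavy}
Let $w_i\geq4$ and $p\in\Pi_i$. Every bundle block $E$ of a reachable tilting sheaf satisfies
\[
f_{p,1}(E)>\tfrac12\rk E .
\]
\end{lemma}
\begin{proof}
Let $M$ be a $G$-stable tilting sheaf, and let $\xi$ be a nonnegative combination of its bundle blocks with $\rk\xi=1$. Since $M$ is rigid, $\langle\xi,\xi\rangle>0$. For every $p'\in\Pi$ the numbers $f_{p',j}(\xi)$ are nonnegative and sum to $1$, so each term of the sum over $\Pi$ in \eqref{eq:tits} is nonnegative. The $w_i$ terms indexed by $\Pi_i$ are equal by $G$-invariance. Therefore
\[
0<1-\frac{w_i}2\Big(1-\sum_jf_{p,j}(\xi)^2\Big),
\]
and so
\[
\max_jf_{p,j}(\xi)\geq\sum_jf_{p,j}(\xi)^2>1-\frac2{w_i}\geq\frac12 .
\]
Thus exactly one $j\in\Z/n_p$ has $f_{p,j}(\xi)>\frac12$. This index is locally constant in $\xi$, and the possible $\xi$ form a convex set. So the index depends only on $M$, and it can be read from any one bundle block. By Lemma \ref{lem:twobundles} a group mutation keeps at least one bundle block, so it preserves the index. For $M^0$ the index is $1$.
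\end{proof}

\begin{remark}
In \cite[\S3.4]{GK} the group $\Gamma$ is embedded in $N(G)/G$, where $N(G)$ is the normalizer of $G$ in $\Gamma_{\tT}$, and the embedding is expected to be onto. This fails whenever some $w_i\geq4$. The shift by $t_i$ lies in $\Gamma_{\tT}$ and commutes with $G$, but $M^0(t_i)$ is not reachable by Lemma \ref{lem:heavy}.
\end{remark}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main} for simply laced quivers]
We treat $\tT$. By Theorem \ref{thm:known}, $\Gamma_{\tT}$ permutes all exceptional sheaves and preserves compatibility. By Lemma \ref{lem:twists} it contains $\LL\rtimes\tH$. In particular it contains the shift by $-\omega$, which we call $r$. Let $\phi\in\Gamma_{\tT}$. We compose $\phi$ with elements of $\LL\rtimes\tH$ until it becomes the identity.

\emph{Step 1: $\phi$ commutes with $r$.} A g-vector depends only on a quiver, a path and a node. So the g-vector of $\phi(E)$ with respect to $\phi(M^0)$ is that of $E$ with respect to $M^0$. Taking $E=rM^0_k$, this vector is $-e_k$, and hence $\phi(rM^0_k)=r\phi(M^0_k)$ for all $k$. Thus $\phi r=r\phi$.

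\emph{Step 2: we may assume that $\phi$ preserves supports.} We have $\deg rE=\deg E+\chi\rk E$. Since $\chi\neq0$, no bundle has a finite $r$-orbit. An exceptional sheaf supported at $\lambda_p$ has an orbit of size $n_p$. So $\phi$ permutes the torsion sheaves and permutes the bundles. Two exceptional torsion sheaves have the same support exactly when one is incompatible with some $r$-translate of the other. Hence $\phi$ induces a permutation of $\Pi$ which preserves $n_p$. Composing with an element of $\tH$, we make this permutation trivial.

\emph{Step 3: we may also assume that $\phi(\OO)=\OO$.} The sheaf $\phi(M^0)$ has $n_p-1$ summands supported at $\lambda_p$. Their classes are linearly independent, so together they have at least $n_p-1$ different composition factors. The bundle $E=\phi(\OO)$ is compatible with all of them. By \eqref{eq:compat}, for each $p$ at most one $f_{p,j}(E)$ is nonzero. Now \eqref{eq:tits} gives $1=\langle E,E\rangle=(\rk E)^2$. So $E=\OO(u)$ for some $u$, and we compose with the shift by $-u$.

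\emph{Step 4: $\phi$ is the identity.} Let $F=S_p[a,b]$ be exceptional. By \eqref{eq:compat}, the sheaf $r^kF=S_p[a+k,b+k]$ is incompatible with $\OO$ exactly when $1-k$ is congruent modulo $n_p$ to one of $a+1,\dots,b$. Since $0<b-a<n_p$, the set of such $k$ determines $F$ among the exceptional sheaves at $\lambda_p$. This set is the same for $F$ and for $\phi(F)$. So $\phi$ fixes every exceptional torsion sheaf.

As in Step 3, the exceptional bundles compatible with the torsion part of $M^0$ are the $\OO(kc)$ with $k\in\Z$. So $\phi$ permutes them. Two of them are compatible exactly when $|k-k'|\leq1$, and $\phi$ fixes $\OO$, so $\phi$ acts by $k\mapsto k$ or by $k\mapsto-k$. It commutes with $r^\ell$, which acts by the nonzero translation $k\mapsto k+\ell\chi$. Hence $\phi$ fixes $\OO(c)$, and therefore every summand of $M^0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} for arbitrary weights]
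Let $\phi=(P,\sigma)\in\Gamma$, and let $M$ be the tilting sheaf reached from $M^0$ along $P$. Name the blocks of $M$ by the nodes of $\T$ using $\sigma$. Since $\sigma$ preserves weights, the blocks $N_1$ and $N_\infty$ are indecomposable and the block $i_j$ has $w_i$ summands.

We claim that $Q_M\cong\tT$. By Lemma \ref{lem:admissible} there is no cancellation in the sums $\epsilon_{JK}$ of Theorem \ref{thm:folding}, and these sums form the exchange matrix of $\T$. So there are no arrows between blocks which are not adjacent in $\T$, and there is a double arrow from $N_\infty$ to $N_1$. Each summand of the block $i_2$ receives one arrow from $N_1$ and sends one to $N_\infty$. Both exchange matrix entries between $i_j$ and $i_{j+1}$ have absolute value $1$, so the arrows between these blocks form a perfect matching. The summands over tail $i$ thus split into $w_i$ tails, which proves the claim.

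Some element of $\Gamma_{\tT}$ therefore carries $M^0$ to $M$. By the simply laced case, $M=M^0(u)$ for some $u\in\LL$. The bundles $\OO(u)$ and $\OO(u+c)$ in $M$ have different degrees, so $G$ fixes each of them, and $u\in\LL^G$. Lemma \ref{lem:heavy}, applied to $\OO(u)$, shows that $u_p=0$ whenever $p\in\Pi_i$ and $w_i\geq4$. So $u$ lies in the group $\LL_\tau$ of \eqref{eq:Ltau}, and the shift by $u$ is an element $\psi\in\Gamma_\tau$. Finally $\psi^{-1}\phi$ permutes the blocks of $M^0$, so it is an automorphism of $\T$.
\end{proof}

\subsection{BC type quivers}

\begin{corollary}
Let $\mathbf w=(2,\dots,2)$ and $\chi\neq0$. The cluster modular group of $T^{BC}_{\mathbf n}$ is the subgroup $\langle\gamma^2,\tau_1,\dots,\tau_m\rangle\rtimes H$ of $\Gamma$.
\end{corollary}
\begin{proof}
We use Remark \ref{rem:rescale}. A pair $(P,\sigma)$ for $T^{BC}_{\mathbf n}$ is the same as a pair for $\T$ in which $\sigma$ fixes $N_1$ and $N_\infty$. A pair which is trivial in $\Gamma$ cannot swap these nodes, because the rescaled g-vectors would then fail to be primitive integer vectors. So the action on $\{N_1,N_\infty\}$ is a homomorphism $\Gamma\to\Z/2$, and we want its kernel. It is nontrivial on $\gamma$, and trivial on the $\tau_i$ and on $H$.
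\end{proof}

\section{Affine Cluster Algebras}\label{sec:affine}

\subsection{The cluster complex in the Grothendieck group}

In this subsection $\chi$ is arbitrary. The blocks of a reachable tilting sheaf span a simplicial cone in $V$. Let $C$ be the union of these cones.

Each $\xi\in C$ has a unique expression as a positive combination of the vertices of a simplex of $\M$. Indeed, for two given cones, the pairs of expressions with equal sums form a rational polyhedral cone. So it suffices to check integer coefficients, and this is Lemma \ref{lem:class}. We obtain a continuous bijection from $|\M|$ to the set of rays in $C$. In particular two maximal cones with a common facet lie on opposite sides of it, and each facet lies in exactly two maximal cones.

\begin{lemma}\label{lem:torsion}
If $\xi,\xi'\in C$ have rank $0$ and $y(\xi)=y(\xi')$, then $\xi=\xi'$.
\end{lemma}
\begin{proof}
We may write $\xi=\xi'+s\delta$ with $s\geq0$. Let $E$ be a bundle block of a tilting sheaf whose cone contains $\xi$. Both $\xi$ and $\xi'$ are nonnegative combinations of torsion sheaves, so
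\[
0=\langle\xi,E\rangle=\langle\xi',E\rangle-s\rk E\leq-s\rk E .
\]
Hence $s=0$.
\end{proof}

\subsection{Affine associahedra}

The affine associahedron is the complex dual to $\M/\langle\gamma\rangle$ \cite[\S5.2]{GK}. Passing to a dual complex does not change the barycentric subdivision, so it does not change the underlying space. By Remark \ref{rem:rescale}, part (1) of Theorem \ref{thm:topology} follows from the next result.

\begin{theorem}
If $\chi>0$ and $k\geq1$, then $|\M|/\langle\gamma^k\rangle$ is homeomorphic to $S^{n-1}$.
\end{theorem}
\begin{proof}
Define $\Phi\colon C\to\C\times W^G\cong\R^n$ by
\[
\Phi(\xi)=\Big(\rk\xi\cdot\exp\frac{2\pi\sqrt{-1}\,\deg\xi}{k\rk\xi},\ y(\xi)\Big),
\]
where the first coordinate is $0$ when $\rk\xi=0$. This map is continuous and commutes with positive scalars. Recall that $\gamma\xi=\xi+(\rk\xi)\delta$. Two points of $C$ have the same image exactly when they lie in the same $\langle\gamma^k\rangle$-orbit. This is clear in positive rank, and in rank $0$ it is Lemma \ref{lem:torsion}. In particular only $0$ maps to $0$, and $\Phi$ induces a continuous injection
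\[
B=|\M|/\langle\gamma^k\rangle\longrightarrow S^{n-1}.
\]

The element $\gamma$ fixes the torsion simplices pointwise, and $\langle\gamma\rangle$ permutes the other simplices freely. There are finitely many clusters up to $\gamma$ \cite[Theorem 1.4]{GK}. So $B$ is a finite CW complex of dimension $n-1$, and the injection is an embedding. By Lemma \ref{lem:twobundles}, simplices of dimension $n-2$ have trivial stabilizer. Each $(n-2)$-cell of $B$ therefore occurs exactly twice in the boundaries of the top cells. The sum of the top cells is then a nonzero class in $H_{n-1}(B;\Z/2)$. By Alexander duality this group vanishes for a finite complex embedded as a proper subset of $S^{n-1}$. So the embedding is onto.
\end{proof}

\section{Doubly Extended Cluster Algebras}\label{sec:double}

Throughout this section $\chi=0$ and $n\geq4$. Write $v(\xi)=(\rk\xi,\deg\xi)$, so that \eqref{eq:euler} becomes
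\[
\langle\xi,\xi'\rangle=\det\big(v(\xi),v(\xi')\big)+\beta\big(y(\xi),y(\xi')\big),\qquad\langle\xi,\xi\rangle=\tfrac12|y(\xi)|^2 .
\]
By a block we always mean a vertex of $\M$. All summands of a block have the same slope.

For a block $E$, the number $\langle E,E\rangle$ counts its summands, by Lemma \ref{lem:admissible}. If $E,E'$ are compatible blocks with $\mu(E)>\mu(E')$, then $\langle E,E'\rangle=0$. Hence there is a constant $\kappa$ such that
\begin{equation}\label{eq:bounds}
|y(E)|\leq\kappa,\qquad\big|\det\big(v(E),v(E')\big)\big|\leq\kappa
\end{equation}
for all compatible blocks $E,E'$. By Lemma \ref{lem:class}, only finitely many blocks have $v$ in a given bounded set.

If $\xi=\sum a_kE_k\in C$, then $\frac12|y(\xi)|^2=\langle\xi,\xi\rangle\geq\sum a_k^2$. So $y$ does not vanish on $C\setminus\{0\}$, and we get a continuous bijection from $|\M|$ to
\[
X=\{\xi\in C:|y(\xi)|=1\}\subset V .
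\]
The coefficients of a point of $X$ satisfy $a_k\leq1$ and $\sum a_k\geq1/\kappa$.

\subsection{The cluster complex}

We describe $X$ explicitly and then compare its topology with that of $|\M|$. For $q\in\Q\cup\{\infty\}$, let $C_q\subset C$ be the union of the cones over those simplices whose vertices all have slope $q$. For $q\in\Q$ put $\delta_q=(1,q,0)\in V$.

\begin{lemma}\label{lem:slit}
For $q\in\Q$, the sets $C$ and $C_q+\R_{>0}\delta_q$ are disjoint.
\end{lemma}
\begin{proof}
Suppose that $\xi=\xi'+s\delta_q$ lies in the cone of $M$, with $\xi'\in C_q$ and $s>0$. The blocks of $M$ span $V$, so one of them, say $E$, has slope different from $q$. If $\mu(E)>q$, then $\langle E,\xi'\rangle\leq0$ and $\langle E,\delta_q\rangle<0$. This contradicts $\langle E,\xi\rangle\geq0$. If $\mu(E)<q$, the same argument applies to $\langle\xi,E\rangle$.
\end{proof}

By Lemmas \ref{lem:torsion} and \ref{lem:slit}, a block is determined by its slope and its vector $y$. Since $y$ is bounded and lies in a lattice, there are finitely many blocks of each slope.

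\begin{lemma}\label{lem:limit}
Let $\xi_t\in X$ converge to $\xi\in V$. Suppose that $\xi_t$ lies in the cone of $M^t$, where the reachable sheaves $M^t$ are pairwise distinct. After passing to a subsequence, there are a slope $q$ and a point $\xi'\in C_q\cap X$ with the following properties.
\begin{enumerate}
\item The coefficients of $\xi_t$ converge in $\ell^1$ to those of $\xi'$.
\item We have $\xi-\xi'\in\R_{\geq0}\delta_q$ if $q\in\Q$, and $\xi-\xi'\in\R\delta$ if $q=\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $\xi_t=\sum_{k=1}^na_k^tE_k^t$. Pass to a subsequence along which each $a_k^t$ has a limit $a_k$, and each $k$ is of one of two kinds. For $k\in J$ the block $E_k^t=E_k$ is constant. For $k\notin J$ it is a bundle, $|v(E_k^t)|\to\infty$, and the direction of $v(E_k^t)$ tends to a unit vector $e_k$. The second kind occurs because the $M^t$ are distinct.

By \eqref{eq:bounds}, the vectors $e_k$ and the vectors $v(E_j)$ with $j\in J$ are all parallel. No two $e_k$ are opposite. Otherwise they would be $(0,1)$ and $(0,-1)$, and the determinant of two vectors of positive rank with large degrees of opposite signs is large. So all $e_k$ equal one vector $e$.

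The sum $\sum_{k\notin J}a_k^tv(E_k^t)$ converges, because $\xi_t$ and the terms with $k\in J$ do. Taking the inner product with $e$ shows that each $a_k^t|v(E_k^t)|$ is bounded. Hence $a_k=0$ for $k\notin J$, and the sum tends to a nonnegative multiple of $e$. As $y(E_k^t)$ is bounded, the point $\xi'=\sum_{j\in J}a_jE_j$ has $y(\xi')=y(\xi)$. Take $q$ to be the slope of $e$.
\end{proof}

\begin{lemma}\label{lem:support}
Let $Y=\{\xi\in V:\rk\xi>0,\ |y(\xi)|=1\}$. Then
\[
X\cap Y=Y\setminus\bigcup_{q\in\Q}\big(C_q+\R_{>0}\delta_q\big).
\]
This set contains all points of $Y$ of rank less than $1/\kappa$, and it is stable under $(v,y)\mapsto(\lambda v,y)$ for $0<\lambda\leq1$.
\end{lemma}
\begin{proof}
The set $Z_q=C_q+\R_{\geq0}\delta_q$ is a finite union of polyhedral cones in the hyperplane $\deg=q\rk$. Degrees lie in $\frac1\ell\Z$, so a block of slope $q$ has rank at least the denominator $d_q$ of $\ell q$. Hence $\rk\geq d_q/\kappa$ on $Z_q\cap Y$. It follows that the closed sets $Z_q\cap Y$ form a locally finite family, and that
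\[
U=Y\setminus\bigcup_qZ_q
\]
is open in $Y$ and contains all points of rank less than $1/\kappa$. Both $Z_q\cap Y$ and $(C_q+\R_{>0}\delta_q)\cap Y$ are stable under enlarging $v$ by a scalar, so their complements are stable under shrinking it. The unit sphere of $W^G$ is connected because $n\geq4$. Therefore $U$ is connected.

By Lemma \ref{lem:limit}, each point of $U$ has a neighborhood meeting only finitely many maximal cones. So $X\cap U$ is closed in $U$, and removing the faces of codimension at least $2$ leaves a connected dense open subset $U'\subseteq U$. Each facet separates two maximal cones, so $X\cap U'$ is open. It is nonempty, because countably many hyperplanes cannot cover a maximal cone. Hence $U'\subseteq X$, and then $U\subseteq X$. A point of $Z_q$ outside $C_q+\R_{>0}\delta_q$ lies in $C$. Together with Lemma \ref{lem:slit} this gives the formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:topology}(2)]
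By Remark \ref{rem:rescale} it suffices to treat $\T$. Let $\Sigma=X\cap C_\infty$, which is the image of the finite subcomplex of $\M$ on the torsion blocks. By Lemma \ref{lem:torsion}, $y$ maps $\Sigma$ injectively to the unit sphere $S^{n-3}$ of $W^G$. To see that it is onto, fix a unit vector $y$. The points $(1/t,0,y)$ lie in $X$ for large $t$. If infinitely many lie in one cone, their limit lies in $\Sigma$. Otherwise Lemma \ref{lem:limit} gives a point $\xi'\in X$ of rank $0$ over $y$. So $\Sigma$ is a sphere, the graph $\{(0,d(y),y)\}$ of a continuous function $d$.

Fix $0<\varepsilon<1/\kappa$. Multiply $v$ by $1-s+s\min(1,\varepsilon/\rk)$ for $0\leq s\leq1$, reading the minimum as $1$ in rank $0$. By Lemma \ref{lem:support} this deforms $X$ into its part of rank at most $\varepsilon$. Then move each point $(v,y)$ in a straight line to $(0,d(y),y)$. This also stays in $X$, again by Lemma \ref{lem:support}. So $X$ deformation retracts onto $\Sigma$.

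Let $|\M|_1$ denote $|\M|$ with the $\ell^1$ metric on barycentric coordinates. We claim that the bijection $X\to|\M|_1$ is continuous. Let $\xi_t\to\xi$ in $X$. Every subsequence has a further subsequence which either lies in one cone or is as in Lemma \ref{lem:limit}. In the second case $\xi=\xi'$, by Lemma \ref{lem:torsion} or \ref{lem:slit}. In both cases the coefficients converge to those of $\xi$, which proves the claim.

The composite $|\M|\to X\to|\M|_1$ is a homotopy equivalence by Dowker's theorem \cite{Dow}. So $|\M|\to X$ is injective on homotopy groups. It is also surjective on them, because the homotopy equivalence $\Sigma\to X$ factors through it. By Whitehead's theorem the inclusion of $\Sigma$ in $|\M|$ is a homotopy equivalence.
\end{proof}

\subsection{The associahedron of type \texorpdfstring{$E_6^{(1,1)}$}{E6(1,1)}}

Now let $\mathbf n=(3,3,3)$ and $\mathbf w=(1,1,1)$. By Lemma \ref{lem:twists}, the reddening element $r=\tau_1\tau_2\tau_3\gamma^{-1}$ is the shift by $-\omega$. The associahedron is defined in \cite[\S6.3]{GK} as the dual of $\M/\N$, where $\N$ is the normal closure of $\gamma r^2$ in $\Gamma$. We use two facts from \cite[\S6.3, \S6.4]{GK}.
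\begin{itemize}
\item There is a homomorphism $\Gamma\to\mathrm{PSL}(2,\Z)$ which kills $r$ and sends $\gamma$ to $\left(\begin{smallmatrix}1&3\\0&1\end{smallmatrix}\right)$. It maps $\N$ isomorphically onto the principal congruence subgroup of level $3$, a free group of rank $3$.
\item Every cluster variable is in the $\Gamma$-orbit of a tail variable of the initial seed, and hence of a torsion sheaf.
\end{itemize}

\begin{lemma}\label{lem:cube}
An element of $\N$ which fixes a point of $|\M|$ is a cube in $\N$.
\end{lemma}
\begin{proof}
Let $\phi\neq1$ in $\N$ fix a point. After conjugating, we may assume that the simplex carrying this point has a torsion vertex $F$. Some power $\phi^a$ with $a\geq1$ fixes $F$.

Up to $\gamma$, only finitely many tilting sheaves contain $F$. Indeed, \eqref{eq:bounds} bounds the ranks of their summands. A power of $\gamma$ moves the slope of one bundle summand into $[0,1)$, and then \eqref{eq:bounds} bounds all the degrees. Apply the powers of $\phi^a$ to a labeled seed containing $F$. Two of the results must differ by a power of $\gamma$, so $\phi^b=\gamma^{b'}$ for some $b\neq0$. As $\N$ is free, $b'\neq0$. The image of $\phi$ in $\mathrm{PSL}(2,\Z)$ thus commutes with a nontrivial upper triangular unipotent matrix, so it is upper triangular. Hence $\phi=(\gamma r^2)^j$ for some $j$.

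This element is the shift by $j(c-2\omega)$. It acts linearly on $V$, and for each $p$ it rotates the three coordinates $y_{p,1},y_{p,2},y_{p,3}$ by $2j$ steps. The fixed point gives a fixed vector $\xi\in C$ with $y(\xi)\neq0$. A nontrivial rotation fixes no nonzero triple with sum zero, so $3$ divides $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:topology}(3)]
Let $\N'$ be the kernel of $\N\to H_1(\N;\Z/3)\cong(\Z/3)^3$. By Lemma \ref{lem:cube} it contains the stabilizer in $\N$ of every point of $|\M|$. So $\N/\N'$ acts freely on the connected complex $|\M|/\N'$. The quotient $|\M|/\N$ therefore has a connected covering of degree $27$, and it is not simply connected.
\end{proof}

\end{document}
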